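# Optimal Detection of Hidden Frequencies and its Application to Frequency Locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a method that finds a frequency hidden in a chaotic time series, and we prove that no method is essentially more accurate. Suppose that the hidden phase is a $C^s$ function of the delay vector ($s\ge1$), the attractor has dimension at most $d$ ($d>2$), and the noise has small amplitude $\sigma$. Under short-memory and nonresonance conditions, $N$ samples give the frequency with an error of order $N^{-3/2}(\sigma+N^{-s/d})$, up to logarithms. For clean data this improves on both the $N^{-3/2}$ of the periodogram and the $N^{-s/d}$ of interpolation. A model system built on a horseshoe gives the matching lower bound. The result also determines the smallest detuning of two rhythms that can be told apart from locking.

PACS numbers: 05.45.Tp, 05.45.Xt

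&nbsp;

A rhythm can drive a nonlinear system and leave no peak in the power spectrum of the measured variable. This matters whenever an interaction is inferred from shared frequencies, as is common in physiology. Ortega [1] proposed to recover such hidden frequencies from the density of points met by the reconstructed trajectory. Ortega and Golombek [2] computed periodograms of this density over a range of delays, and found the dominant heart rate frequency in a respiration record. Their evidence is a coincidence of peaks on a grid of spacing $2\pi/N$, with no error bound. How accurately can a hidden frequency be known?

Later work identifies these frequencies with eigenvalues of the Koopman operator. Harmonic averages [3] and the kernel criteria of Das and Giannakis [4] recover them in the limit of long records. For a sinusoid in stationary noise of positive spectral density, the periodogram maximum has an error of exact order $N^{-3/2}$ [5]. Kernel approximations of the operator converge as a power of the spacing between data points [6], which means $N^{-s/d}$ for smoothness $s$ and evenly spread data in dimension $d$. Weighted averages converge faster than any power on smooth quasiperiodic orbits, but give no gain on chaotic ones [7]. Simulations have long indicated that the determinism of a chaotic background can improve estimation [8]. We know of no proof of an optimal rate in that setting.

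In this Letter we show that the optimal error is the *product* of the two rates $N^{-3/2}$ and $N^{-s/d}$, up to logarithms. Our method first asks, as in [4], which sinusoids extend to smooth functions on the attractor. It then uses the extension as a control variate, an idea that gives the rate $N^{-1/2-s/d}$ in Monte Carlo integration [9], together with Huber's clipping of residuals [10]. After analyzing the method, we prove its optimality on a model system and apply it to a pair of rhythms.

From a scalar record we form the delay vectors
$$z_t=(x_t,x_{t+\tau},\dots,x_{t+(n-1)\tau}),\qquad 0\le t<N .$$
Any other sequence in $\mathbb R^n$ may be used instead. The hidden phase is $\theta_t=\theta_0+\omega t$, with $\theta_0$ and $\omega$ unknown. Probabilities refer to the rest of the initial condition and to the noise.

We write $\|\alpha\|$ for the distance from $\alpha$ to $2\pi\mathbb Z$. The norm $\|u\|_s$ is the smallest common bound for $u$, its derivatives up to order $\lceil s\rceil-1$, and the Hölder constant of the last derivative with exponent $s+1-\lceil s\rceil$. For $s\ge1$ it bounds the Lipschitz constant. Fix $s\ge1$, $d>2$, $L\ge1$ and $\sigma\ge0$. We consider all processes with the following properties.

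(H1) *Smooth phase.* Some unknown $\psi:\mathbb R^n\to\mathbb C$ with $\|\psi\|_s\le L$ satisfies $|\psi(z_t)-e^{i\theta_t}|\le\sigma$.

(H2) *Dimension.* The $z_t$ lie within $\sigma$ of an unknown set $A$ that can be covered by $Lr^{-d}$ balls of radius $r$, for every $r\le1$.

(H3) *Short memory.* There are independent, identically distributed symbols $\xi_t$ and, for each $\ell\ge1$, a map $\Gamma_\ell$ such that
$$\mathbb E\,\big|z_t-\Gamma_\ell(\theta_t;\xi_{t-\ell},\dots,\xi_{t+\ell})\big|\le Le^{-\ell/L}.$$
For fixed symbols, the circle splits into arcs on each of which $\theta\mapsto\Gamma_\ell$ has $C^s$ norm at most $L$. The mean number of arcs is at most $L\ell$.

(H4) *Nonresonance.* Among any $j$ consecutive phases, the number in an arc $J$ differs from $j|J|/2\pi$ by at most $Lj^{1/2-1/d}$.

Almost every $\omega$ satisfies (H4) for some $L$ [11]. For a smooth invertible system with a smooth phase, a generic observable and large $n$, Takens' theorem [12] gives (H1) for every $s$. Property (H2) then holds for every $d$ above the box dimension. The set $A$ may be fractal, and no lower bound on the density is needed.

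Property (H3) is a form of the symbolic approximation used for chaotic data by Denker and Keller [13]. It allows the forcing to change the natural measure. For example, take a dissipative baker's map whose cut lies at a smooth position $p(\theta_t)\in(0,1)$. The branch taken at time $t$ depends on whether $\xi_t<p(\theta_t)$, with $\xi_t$ uniform. The $2\ell+1$ nearest branches fix the state to exponential accuracy, through contractions that are smooth in $\theta$. Each branch switches a bounded number of times, on average, as $\theta$ goes round the circle, so (H3) holds. Bounded independent measurement noise can be included in the symbols.

Nothing is assumed about the power spectrum. Indeed, if a record with $x_t\ge1$ is multiplied by independent random signs, it becomes uncorrelated, while (H1)–(H4) persist with a larger $L$.

The procedure has two steps. Drop a few samples so that $N=3m$ with $m$ even, and choose a tolerance $\Delta$. Round $z_0,\dots,z_{m-1}$ to the nearest points $\hat z_t$ of a cubic lattice with spacing $\Delta/\sqrt n$ and uniformly random offset. Call a frequency $f$ *admissible* if some function $\chi$ satisfies
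$$\|\chi\|_s\le L,\qquad |\chi(\hat z_t)-e^{ift}|\le2L\Delta\quad(0\le t<m).\tag{1}$$
The first step selects one such pair $(f,\chi)$, by any measurable rule that sees only the rounded points.

The second step skips the middle third of the record. Let $t_c=(5m-1)/2$ be the center of the last third. Let $H$ clip a real number to $[-b\Delta,b\Delta]$, where $b$ is a constant. Define
$$V_t(f')=\chi(z_t)\,e^{-ift-i(f'-f)(t-t_c)},\qquad 
S(f')=\sum_{t=2m}^{3m-1}\operatorname{sgn}(t-t_c)\,H\big(\operatorname{Im}V_t(f')\big).\tag{2}$$
The estimate $\hat f$ minimizes $|S(f')|$ over $|f'-f|\le b\Delta/N$.

The rounding has a purpose. In a deterministic system the exact early data determine the late data. Rounding, together with the gap, makes the two steps effectively independent.

**Theorem 1.** *There are constants $b,C,C_0,K,\Delta_0$, depending only on $n,s,d,L$, with the following property. Assume (H1)–(H4) and*
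$$\sigma+C_0(\log N/N)^{s/d}\le\Delta\le\Delta_0 .$$

*(a) The frequency $\omega$ is admissible.*

*(b) With probability $1-o(1)$, every admissible $f$ satisfies $\|f-k\omega\|\le C\Delta/N$ for some integer $|k|\le K$.*

*(c) Let $k\omega$, $|k|\le K$, be the harmonic nearest to the selected $f$. For every $x\ge1$, with probability at least $1-x^{-2}-o(1)$,*
$$\|\hat f-k\omega\|\le Cx\,\Delta\,N^{-3/2}\sqrt{\log N}.\tag{3}$$

*The terms $o(1)$ tend to zero as $N\to\infty$, uniformly over the class.*

Thus the hidden frequency is never missed, and spurious frequencies are rejected. Suppose that $\omega$ is known to lie in a band separated from its other harmonics of order at most $K$. Selecting $f$ in that band then gives $k=1$. For a smooth noiseless system $s$ is arbitrary, so any prescribed power of $1/N$ can be reached in spite of the chaos.

We prove Theorem 1 with two lemmas. Constants $C$ and $c$ may change from line to line. Take $C_0\ge1$ and $\Delta_0\le1$, and put $r=\Delta^{1/s}$, so that $r\ge\Delta\ge\sigma$ and $r\ge N^{-1/d}$. Choose $\ell$ of order $\log N$ with $Le^{-\ell/L}\le N^{-4-s}$, and let $\tilde z_t$ be the approximation in (H3). Then $\mathbb E|z_t-\tilde z_t|\le\Delta N^{-4}$. By Markov's inequality, with probability at least $1-1/N$,
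$$\max_t|z_t-\tilde z_t|\le\Delta N^{-2}.\tag{4}$$
Points $\tilde z_t$ whose times differ by more than $2\ell$ are independent. A *window* is a set of consecutive times in $[0,N)$.

**Lemma 1.** *Let $U(\theta,z)$ be real with $\|U\|_s\le B$, and let $H$ clip to any interval $I$ of length at most $B\Delta$. There is a number $\bar h$ such that, for every window $W$,*
$$\Big|\sum_{t\in W}\mathbb E\,H\big(U(\theta_t,\tilde z_t)\big)-|W|\,\bar h\Big|\le C_B\,\Delta\sqrt N .$$

*Proof.* Fix the symbols and put $u(\theta)=U(\theta,\Gamma_\ell(\theta))$. Cut each smooth arc into pieces of length at most $r$. On one piece, the Taylor polynomial $p$ of degree $\lceil s\rceil-1$ satisfies $|u-p|\le C\Delta$ and, almost everywhere, $|u'-p'|\le C\Delta/r$. Let $I'$ be $I$ enlarged by $C\Delta$ on both sides. The variation of $H(u)$ on the piece is at most
$$\int|u'|\,1_{u\in I}\le\int|p'|\,1_{p\in I'}+C\Delta\le C\Delta,$$
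because a nonconstant $p$ takes each value at most $\deg p$ times. Each jump between arcs adds at most $B\Delta$.

Averaging over the symbols, $h(\theta)=\mathbb EH(u(\theta))$ has variation at most $C\Delta(r^{-1}+\ell)\le C\Delta N^{1/d}$. Let $\bar h$ be its mean on the circle. Koksma's inequality [11] bounds $|\sum_Wh(\theta_t)-|W|\bar h|$ by this variation times the counting error in (H4). The latter is at most $LN^{1/2-1/d}$. ∎

**Lemma 2.** *Fix $B,\kappa,\epsilon>0$, and let $C_0$ be large enough in terms of them. Let $W,W'$ be windows of length at least $\kappa N$. With probability $1-o(1)$, every real $u$ with $\|u\|_s\le B$ satisfies*
$$u(z_t)\le\max_{t'\in W}u(z_{t'})+C_B\Delta$$
*for all but $\epsilon|W'|$ times $t\in W'$.*

*Proof.* Take a grid of cubes of side $r$, and let $\Omega$ be the union of those that meet the $2r$-neighborhood of $A$. There are at most $Cr^{-d}$ of them, and $\mathbb P(\tilde z_t\notin\Omega)\le N^{-4}$. The functions that are polynomials of degree below $s$ on each cube form a vector space of dimension $v\le Cr^{-d}$. The sets $\{z\in\Omega:p(z)>0\}$, with $p$ in this space, therefore have Vapnik–Chervonenkis dimension at most $v$.

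We use a standard bound for such a family [14]. For $j$ independent points, not necessarily identically distributed, consider the largest deviation of a visiting frequency from its mean. Its expectation is at most $C\sqrt{v/j}$, and it exceeds its expectation by $\eta$ with probability at most $e^{-2j\eta^2}$.

Apply this to each residue class modulo $2\ell+1$ in $W$ and in $W'$. Here $v/j\le C\kappa^{-1}C_0^{-d/s}$. So for large $C_0$, with probability $1-o(1)$, the frequency with which $\tilde z_t$ visits each of these sets is within $\epsilon/5$ of its mean, in both windows. Assume this event and (4).

Given $u$, let $p$ be its Taylor polynomial on each cube. Choose $w=C\Delta$ so that $|u-p|\le w$ on $\Omega$ and $|u(z_t)-u(\tilde z_t)|\le w$. Put $a=\max_Wu(z_t)$. Let $\phi$ be the ramp that rises linearly from $0$ at $a+3w$ to $1$ at $a+4w$. On $\Omega$,
$$1_{p>a+5w}\le\phi(u)\le1_{p>a+2w}.$$
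The set $\{p>a+2w\}$ is not visited during $W$. Hence the mean of $\phi(u(\tilde z_t))$ over $W$, computed with $u$ and $a$ held fixed, is at most $\epsilon/5+o(1)$. By Lemma 1, its mean over $W'$ differs from this by $O(N^{-1/2})$. So $\{p>a+5w\}$ is visited during $W'$ with frequency at most $2\epsilon/5+o(1)$. At all other times, $u(z_t)\le a+7w$. ∎

*Proof of Theorem 1.* Part (a) follows by taking $\chi=e^{-i\theta_0}\psi$.

For (b), let $(f,\chi)$ satisfy (1). Then $|\chi(z_t)-e^{ift}|\le3L\Delta$ for $t<m$, so for small $\Delta_0$,
$$\Big|\frac1m\sum_{t<m}\chi(z_t)e^{-ift}\Big|\ge\frac34 .\tag{5}$$
With probability $1-o(1)$, replacing $\chi(z_t)$ by its expectation changes this average by at most $1/16$, for all $\chi$ and $f$ at once. To see this, pass to $\tilde z_t$ and apply Hoeffding's inequality in each residue class. For one pair $(f,\chi)$, a fixed deviation has probability at most $C\ell e^{-cN/\ell}$. It suffices to check $O(N)$ values of $f$ and a fixed finite net of functions $\chi$, since $|z_t|\le L$ by (H3).

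Choose a constant $\ell_0$ with $L^2e^{-\ell_0/L}\le1/16$, and put $Q(\theta)=\mathbb E\chi(\Gamma_{\ell_0}(\theta))$. Then $|\mathbb E\chi(z_t)-Q(\theta_t)|\le1/16$. The variation of $Q$ is bounded by a constant, so its Fourier coefficients are $O(1/|k|)$. Hence, for a constant $K$, its Fourier sum $Q_K$ of order $K$ is within $1/16$ of $Q$ in mean. By Koksma's inequality, the average of $|Q-Q_K|$ along the phases is at most $1/16+o(1)$.

So (5) holds with $Q_K(\theta_t)$ in place of $\chi(z_t)$ and $1/2$ in place of $3/4$. The coefficients of $Q_K$ are at most $L$, and $|\sum_{t<m}e^{i\alpha t}|\le\pi/\|\alpha\|$. Therefore the nearest harmonic with $|k|\le K$ satisfies
$$f\equiv k\omega+\delta \pmod{2\pi},\qquad|\delta|\le C_1/m .$$

To sharpen this, put $u=e^{ik\theta_0}\chi\bar\psi^{\,k}$ if $k\ge0$, and $u=e^{ik\theta_0}\chi\psi^{|k|}$ otherwise. Then $\|u\|_s\le C$ and
$$u(z_t)=\chi(z_t)e^{-ik\omega t}+O(\Delta)\quad\text{for all }t,\qquad u(z_t)=e^{i\delta t}+O(\Delta)\quad\text{for }t<m .$$
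Apply Lemma 2 to $\pm\operatorname{Re}(u-1)$ and $\pm\operatorname{Im}u$, with $4\epsilon=1/(8L+4)$. It shows that a bound $|u-1|\le a$ on $W$ implies $|u-1|\le2a+C\Delta$ on all but a fraction $4\epsilon$ of $W'$.

Let $\kappa_1=\min(1,1/C_1)$, and take $W=[0,\kappa_1m/10)$ and $W'=[\kappa_1m/2,\kappa_1m)$. On $W$ we have $|e^{i\delta t}-1|\le0.1\,\kappa_1m|\delta|$. On $W'$ we have $|\delta t|\le1$, so $|e^{i\delta t}-1|\ge0.45\,\kappa_1m|\delta|$. Thus
$$0.45\,\kappa_1m|\delta|\le0.2\,\kappa_1m|\delta|+C\Delta .$$
This gives $|\delta|\le C_2\Delta/N$ and proves (b).

For (c), we now know that $|u(z_t)-1|\le C\Delta$ for all $t<m$. Use Lemma 2 again, with $W=[0,m)$ and $W'=[2m,3m)$. All but $4\epsilon m$ times in the last third satisfy
$$|\chi(z_t)e^{-ik\omega t}-1|\le C_3\Delta .$$
Call these times good. Set $b=2(C_2+C_3)$ and require $\Delta_0\le1/(2b)$. The search interval then contains $f-\delta$. At a good time, throughout that interval,
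$$|V_t-1|\le(C_3+C_2+b/6)\Delta<b\Delta .$$
Such a term of (2) is not clipped, and has $\operatorname{Re}V_t\ge1/2$.

We have $d(\operatorname{Im}V_t)/df'=-(t-t_c)\operatorname{Re}V_t$, with $|V_t|\le L$, $|t-t_c|\le m/2$ and $\sum|t-t_c|=m^2/4$. So, almost everywhere,
$$-S'\ge\frac{m^2}8-\Big(L+\frac12\Big)\frac m2\,4\epsilon m=\frac{m^2}{16}.$$
Since $|S(\hat f)|\le|S(f-\delta)|$, it follows that
$$\|\hat f-k\omega\|\le32\,|S(f-\delta)|/m^2 .\tag{6}$$
Moreover,
$$S(f-\delta)=\sum_t\operatorname{sgn}(t-t_c)\,H\big(U(\theta_t,z_t)\big),\qquad U(\theta,z)=\operatorname{Im}\big[e^{ik\theta_0-i\delta t_c}\chi(z)e^{-ik\theta}\big].$$

Because the lattice offset is random, $z_t$ and $\tilde z_t$ round to different points with probability at most $nN^{-4}$. So with probability $1-o(1)$, $U$ equals the function $\tilde U$ that the same rule produces from $\tilde z_0,\dots,\tilde z_{m-1}$. (Put $\tilde U=0$ if the rule finds no pair.) By (4), $S(f-\delta)$ is then within $C\Delta$ of
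$$\tilde S=\sum_{t=2m}^{3m-1}\operatorname{sgn}(t-t_c)\,H\big(\tilde U(\theta_t,\tilde z_t)\big).$$
For $m>2\ell$, the function $\tilde U$ is independent of the points in this sum, and we condition on it. Apply Lemma 1 to the two halves of the sum. The terms $\bar h$ cancel, so the mean of $\tilde S$ is $O(\Delta\sqrt N)$. Its variance is at most $m(4\ell+1)b^2\Delta^2$. Chebyshev's inequality and (6) give (3). ∎

We next show that the rate cannot be improved by any power of $N$, even when the whole state is observed.

**Theorem 2.** *For every $s\ge1$ and $d>2$ there are $n$, $L$ and $c>0$ with the following property. Let $0\le\sigma\le1$ and let $N$ be large. For every estimator $\hat\omega$, some process satisfying (H1)–(H4) has*
$$\|\hat\omega-\omega\|\ge c\,N^{-3/2}\Big(\sigma+\frac{N^{-s/d}}{\sqrt{\log N}}\Big)\tag{7}$$
*with probability at least $1/3$. This remains true if $\omega$ is known to lie in a fixed small band around the golden mean frequency, and if the $z_t$ are required to be delay vectors of a scalar record.*

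*Proof.* Our model system is a rotation combined with a horseshoe. Take an integer $q\ge d$, and put $\lambda=2^{-2q/(d-1)}<1/2$. Let the $\xi_t$ be uniform on $\{0,1\}^q$, and define
$$y_t=(1-\lambda)\Big(\sum_{j\ge0}\lambda^j\xi_{t+j},\ \sum_{j\ge0}\lambda^j\xi_{t-1-j}\Big).$$
This is an orbit of a smooth horseshoe diffeomorphism of the torus $\mathbb T^{2q}$. The law of $y_t$ is a product of $2q$ Cantor measures. It gives mass at most $C\rho^{d-1}$ to every ball of radius $\rho$, and its support is covered by $C\rho^{1-d}$ such balls.

Write $P_t=(\theta_t,y_t)\in\mathbb T^D$, with $D=2q+1$. For a real function $g$ on $\mathbb T^D$, we observe
$$z_t=(\cos u_t,\sin u_t,y_t),\qquad u_t=\theta_t+g(P_t).\tag{8}$$
If $\|g\|_s\le c_0$ for a small constant $c_0$, the change of variables $(\theta,y)\mapsto(\theta+g,y)$ has an inverse that is bounded in $C^s$. Then (8) is a deterministic system, and it satisfies (H1)–(H3) with $\sigma=0$ and a fixed $L$.

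Let $\omega/2\pi$ have all its continued fraction digits equal to $1$. Changing one digit to $2$ gives, for any small $\delta$, a frequency $\omega'$ with $c\delta\le|\omega'-\omega|\le\delta$. For both frequencies $\|j\omega\|\ge c/|j|$, and the counting error in (H4) is logarithmic [11]. We will draw $g$ at random and show that the two frequencies give nearly the same data.

Now put $r=N^{-1/d}$ and $M=\lceil s\rceil+D+1$, and define the norm
$$\|F\|_*^2=r^{-D}\int_{\mathbb T^D}\big(F^2+r^{2M}|\nabla^MF|^2\big).$$
Let $e_j$ be a trigonometric orthonormal basis for this norm, and let $\zeta_j$ be independent standard Gaussian variables. Set
$$g=a\gamma,\qquad\gamma=\sum_j\zeta_je_j,\qquad a=c_1r^s/\sqrt{\log N}.$$
For $|\alpha|\le\lceil s\rceil+1$,
$$\mathbb E|\partial^\alpha\gamma|^2=\Big(\frac r{2\pi}\Big)^D\sum_{\nu\in\mathbb Z^D}\frac{\nu^{2\alpha}}{1+|r\nu|^{2M}}\le Cr^{-2|\alpha|}.\tag{9}$$
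Apply Morrey's inequality on each cube of side $r$, take Gaussian moments of order $\log N$, and sum over the cubes. With probability $1-o(1)$ this gives $\sup|\partial^\alpha\gamma|\le Cr^{-|\alpha|}\sqrt{\log N}$ for $|\alpha|\le\lceil s\rceil$. Interpolating between orders, $\|g\|_s\le c_0$ if $c_1$ is small.

Reveal to the observer $\theta_0$, the $y_t$, and the real numbers $u_t$ without reduction modulo $2\pi$. Given the $y_t$, the vector $(u_t)$ is Gaussian. Its mean is $\mu_t=\theta_0+\omega t$ and its covariance is $\Sigma=GG^T$, where $G_{tj}=ae_j(P_t)$. With dots denoting derivatives in $\omega$, its Fisher information is
$$\mathcal I=\dot\mu^T\Sigma^{-1}\dot\mu+\tfrac12\big\|\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}\big\|_{\rm HS}^2\le\dot\mu^T\Sigma^{-1}\dot\mu+2\,\mathbb E\,w^T\Sigma^{-1}w,\tag{10}$$
where $w=\dot G\zeta$, that is, $w_t=t\,\partial_\theta g(P_t)$. The inequality holds because $\dot\Sigma=\dot GG^T+G\dot G^T$ and $G^T\Sigma^{-1/2}$ is an isometry. By (9) and $a\le r$, we have $\mathbb Ew_t^2\le CN^2$.

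For any vector $v$, the number $a^2v^T\Sigma^{-1}v$ is the least value of $\|F\|_*^2$ among functions with $F(P_t)=v_t$. We construct one such function. Let $R_{tt'}=|P_t-P_{t'}|$. Let $\rho_t$ be the smaller of $r$ and half the distance from $P_t$ to its $M$th nearest neighbor. Take a smooth bump $\beta$ supported in the open unit ball, with $\beta(0)=1$, and define
$$F_t(P)=\beta\Big(\frac{P-P_t}{\rho_t}\Big)\prod_{0<R_{tt'}<\rho_t}\frac{\langle P-P_{t'},P_t-P_{t'}\rangle}{R_{tt'}^2}.$$
This equals $1$ at $P_t$ and $0$ at all other data points. The product has fewer than $M$ factors, so
$$\|F_t\|_*^2\le C\Big(\frac r{\rho_t}\Big)^{2M}\prod_{0<R_{tt'}<\rho_t}\Big(\frac{\rho_t}{R_{tt'}}\Big)^2\le C\prod_{t'\ne t}\max\Big(1,\frac{2r}{R_{tt'}}\Big)^2 .$$
The last step is immediate if $\rho_t=r$. Otherwise each of the $M$ nearest neighbors has $R_{tt'}\le2\rho_t$, and each one absent from the first product absorbs a factor $(r/\rho_t)^2$.

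No point lies in $M+1$ of the supports. If it did, the center with the largest $\rho_t$ would have $M$ neighbors closer than $2\rho_t$. Taking $F=\sum v_tF_t$ therefore gives
$$v^T\Sigma^{-1}v\le Ca^{-2}\sum_tv_t^2\prod_{t'\neq t}\max(1,2r/R_{tt'})^2 .\tag{11}$$

Choose $\delta=c_2aN^{-3/2}$. From here on, $R_{tt'}$ is evaluated at the frequency $\omega$. Let $\mathcal E$ be the event that all these distances exceed $4N\delta$. On $\mathcal E$, no distance shrinks by more than half as the frequency moves from $\omega$ to $\omega'$. By (10) and (11), along that whole interval,
$$\mathcal I\le Ca^{-2}N^2\sum_t\Lambda_t,\qquad\Lambda_t=\prod_{t'\ne t}\max(1,4r/R_{tt'})^2 .\tag{12}$$

Fix $t$. Only times with $\|(t-t')\omega\|<4r$ contribute to $\Lambda_t$. These times, including $t$, are at least $c/r$ apart. In each corresponding $y_{t'}$, replace the symbols more than $c/(3r)$ steps away by fresh independent copies. The new points are independent and have the same law as the old. They move by an amount exponentially small in $1/r$, whereas $R_{tt'}\ge c/N$. So the new distances $\tilde R_{tt'}$ are within a factor $2$ of the old.

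At most $CN\rho$ times $t'\ne t$ have $\|(t-t')\omega\|<\rho$. Conditionally on the new point at time $t$, we thus have
$$\sum_{t'}\mathbb P(\tilde R_{tt'}<\rho)\le CN\rho\cdot\rho^{d-1}=CN\rho^d.$$
Independence and a sum over dyadic values of $\rho$ now give
$$\mathbb E\Lambda_t\le\exp\Big(CNr^d\sum_{j\ge0}2^{(2-d)j}\Big)\le C,\qquad \mathbb P(\mathcal E^c)\le CN^2(N\delta)^d\le CN^{2-s-d/2}\to0 .$$
Both bounds use $d>2$.

The total variation distance between two members of a regular family is at most $\frac12\int\sqrt{\mathcal I}\,d\omega$. By (12), the laws of the data under $\omega$ and $\omega'$ are within $o(1)+C\delta N^{3/2}/a$ of each other. This is at most $1/10$ for small $c_2$. By Le Cam's two-hypothesis argument [15], under one of the two laws $\hat\omega$ errs by at least $|\omega'-\omega|/2$ with probability at least $9/20$. Discarding the functions with $\|g\|_s>c_0$ leaves some fixed $g$ for which this probability is at least $1/3$. This yields the second term of (7).

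For the first term, take $u_t=\theta_t+\sigma\eta_t$, with independent $\eta_t$ of density $\cos^2(\pi\eta/2)$ on $[-1,1]$. The Fisher information is at most $\pi^2N^3/\sigma^2$, so the same argument applies with $\delta=c\sigma N^{-3/2}$. The larger of the two bounds gives (7).

It remains to treat scalar records. The unperturbed map of $\mathbb T^D$ has no periodic points. Hence a generic smooth observable $h$ embeds $\mathbb T^D$ with $2D+1$ consecutive delays [12]. Record $x_t=h(u_t,y_t)$. For small $c_0$ and $\delta$, the new delay map is $C^s$-close to this embedding. Composed with a smooth retraction onto the embedded torus, it is invertible with bounded $C^s$ inverse, which gives (H1). The other properties are unchanged. The record is a function of the data already revealed, so the lower bound persists. For the noise term, use $x_t=h(P_t)+c\sigma\eta_t$, whose Fisher information is again at most $CN^3/\sigma^2$. ∎

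We now return to the comparison of two rhythms, which is the use made of hidden frequencies in [2]. Suppose that two records each satisfy (H1)–(H4), with frequencies $\omega_1$ and $\omega_2$ in known bands as above. The records may depend on each other in any way. Put
$$\varepsilon_N=\Delta N^{-3/2}\log N,$$
and declare the rhythms locked when $\|\hat f_1-\hat f_2\|\le\varepsilon_N$. Apply (3) with $x=c\sqrt{\log N}$. With probability tending to one, this test accepts when $\omega_1=\omega_2$ and rejects when $\|\omega_1-\omega_2\|>2\varepsilon_N$.

Conversely, take the first record from the proof of Theorem 2, and let the second be the pure rotation $e^{i\omega t}$. Under one hypothesis the records share a phase. Under the other they are detuned by an amount of the order (7). The two error probabilities of any test then add up to at least $9/10-o(1)$. The smallest detectable detuning is therefore $N^{-3/2}(\sigma+N^{-s/d})$, up to logarithms. For noiseless data with $s=d=3$, this is $N^{-5/2}$, compared with a grid spacing of order $N^{-1}$ in [2].

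The requirements on the data should be kept in mind. The method uses bounds on $s$, $d$, $L$ and $\sigma$, and its gain over the periodogram is limited by the noise level. The upper and lower bounds differ by at most a factor of order $(\log N)^{1+s/d}$. For an attractor of dimension at most two, Theorem 1 applies with any $d>2$, but we do not claim optimality. For each $f$, (1) is a convex feasibility problem, whose computational cost we have not studied.

The rhythm must also keep its phase over the record, as an external periodic drive does. The broadened peak of the Lorenz attractor, which is mixing [16], is not of this kind, and neither is a freely drifting physiological rhythm. We have analyzed no experimental data. Finally, a detected detuning excludes one-to-one locking, whereas equal frequencies alone do not establish a coupling or its direction.

&nbsp;

[1] G. J. Ortega, Phys. Lett. A **209**, 351 (1995); Phys. Rev. Lett. **77**, 259 (1996).

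[2] G. J. Ortega and D. A. Golombek, arXiv:nlin/0001044.

[3] I. Mezić and A. Banaszuk, Physica D **197**, 101 (2004).

[4] S. Das and D. Giannakis, *Koopman spectra in reproducing kernel Hilbert spaces*, arXiv:1801.07799.

[5] A. M. Walker, Biometrika **58**, 21 (1971); E. J. Hannan, J. Appl. Probab. **10**, 510 (1973).

[6] F. Köhne, F. M. Philipp, M. Schaller, A. Schiela and K. Worthmann, arXiv:2403.18809.

[7] S. Das and J. A. Yorke, arXiv:1506.06810; S. Das *et al.*, *Measuring quasiperiodicity*, arXiv:1512.07286.

[8] H. Leung and X. Huang, IEEE Trans. Signal Process. **44**, 2456 (1996); Z. Zhu and H. Leung, *Signal estimation in chaos using nonlinear prediction*, Proc. NSIP (1999).

[9] N. S. Bakhvalov, Vestnik Moskov. Univ. **4**, 3 (1959); R. Leluc, F. Portier, A. Zhuman and J. Segers, *Speeding up Monte Carlo integration: control neighbors for optimal convergence*, LIDAM Discussion Paper ISBA 2023/19.

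[10] P. J. Huber, Ann. Math. Statist. **35**, 73 (1964).

[11] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[12] F. Takens, Lecture Notes in Math. **898**, 366 (1981); T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[13] M. Denker and G. Keller, J. Stat. Phys. **44**, 67 (1986).

[14] R. M. Dudley, Ann. Probab. **6**, 899 (1978); S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Chaps. 6, 11 and 13.

[15] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.

[16] S. Luzzatto, I. Melbourne and F. Paccaut, Commun. Math. Phys. **260**, 393 (2005).
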